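\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[all, cmtip]{xy}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{nota}[prop]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bper}{\mathcal{B}^{\mathrm{per}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\kn}{\mathbf{K}}
\newcommand{\kst}{\mathbf{K}^{\mathrm{st}}}
\newcommand{\ktop}{\mathbf{K}^{\mathrm{top}}}
\newcommand{\bu}{\mathbf{bu}}
\newcommand{\BU}{\mathbf{BU}}
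\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\aff}{\mathrm{Aff}_{\C}}
\newcommand{\te}{\otimes}
\newcommand{\hte}{\mathbin{\widehat{\otimes}}}
\newcommand{\lmo}{\longrightarrow}
\newcommand{\bul}{\bullet}
\newcommand{\re}[1]{\vert #1\vert}
\DeclareMathOperator*{\colim}{colim}

\title{Topological K-theory of noncommutative spaces\\ as algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be the algebra of compact operators given by a band matrix on a lattice $\Z^d$, with $d$ arbitrary. We prove that the semi-topological K-theory of any complex dg-category $T$, in the sense of Blanc, is the algebraic K-theory of $T\te\B$. The tensor product is algebraic and $\B$ carries no topology. The theorem holds integrally, in all degrees, and for every localizing invariant commuting with filtered colimits. A second explicit algebra gives Blanc's topological K-theory in the same way. This is an analogue of Karoubi's conjecture for noncommutative algebraic geometry. For a smooth projective variety we show that replacing $\B$ by its norm closure inverts the Bott element. The Griffiths groups then appear rationally as the kernel of the map induced on $K_0$ by a dense inclusion of operator algebras. The lattice conjecture is not settled here.
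\end{abstract}

\noindent Key words : DG-categories, Topological K-theory, Karoubi's conjecture, Compact operators, Algebraic equivalence.

\setcounter{section}{-1}
\section{Introduction}

Topological K-theory entered noncommutative geometry twice. In the geometry of operator algebras it is the basic invariant, and its definition uses the norm. Karoubi conjectured that the norm can be forgotten after tensoring with the algebra $\K$ of compact operators. Suslin and Wodzicki \cite{sw} proved this: for a $C^*$-algebra $D$, the algebraic K-theory of the abstract ring $D\hte\K$ is the topological K-theory of $D$.

In the geometry of Kontsevich, a space is a dg-category $T$ and there is no norm to begin with. Following a proposal of Bondal and Toën, Blanc \cite{these, blanc} obtained the topology from algebraic families. He evaluates algebraic K-theory on $T\te\ocal(Y)$ for all complex affine schemes $Y$ of finite type, and glues the results along the spaces $Y(\C)$. This gives the semi-topological K-theory $\kst(T)$. Inverting the Bott element gives the topological K-theory $\ktop(T)$. These invariants have become the basis of integral Hodge theory for categories.

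Operators play no part in this second construction. The aim of this text is to show that it is nevertheless governed by the same principle as the first.
\medskip

Slogan : \emph{The topological K-theory of a noncommutative space is the algebraic K-theory of its stabilization by a fixed algebra of operators.}

\subsection{Description of the main results}

For $d\geq 0$, let $\B_d$ be the algebra of complex matrices $(b_{xy})_{x,y\in\Z^d}$ which vanish outside some band $|x-y|\leq\rho$ and whose entries tend to $0$ at infinity. These are the compact band operators on $\ell^2(\Z^d)$. The inclusions $\Z^d\subset\Z^{d+1}$ give
$$\C=\B_0\subset\B_1\subset\B_2\subset\cdots,\qquad \B:=\bigcup_d\B_d .$$
The algebra $\B$ is dense in $\K=\K(\ell^2(\bigcup_d\Z^d))$. We regard it as an abstract $\C$-algebra.

\begin{theo} \emph{(see thm.~\ref{main} and cor.~\ref{mainst})} ---
For every dg-category $T$ over $\C$ there is a natural equivalence of spectra
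$$\kst(T)\simeq\kn(T\te\B).$$
It identifies the canonical map $\kn(T)\to\kst(T)$ with the map induced by $\C\subset\B$. The same statement holds for every finitary localizing invariant in place of $\kn$.
\end{theo}

No smoothness, properness or connectivity is required of $T$. To invert the Bott element, we allow the entries of the matrices to be matrix-valued functions on Euclidean spaces of growing dimension. This defines an algebra $\Bper$ (def.~\ref{defper}).

\begin{theo} \emph{(see thm.~\ref{maintop})} ---
For every dg-category $T$ over $\C$ there is a natural equivalence
$$\ktop(T)\simeq\kn(T\te\Bper).$$
\end{theo}

One can also pass from $\B$ to its closure.

\begin{theo} \emph{(see thm.~\ref{maink} and prop.~\ref{var})} ---
For every $T$, the map $\kn(T\te\B)\to\kn(T\te\K)$ factors through a natural map $\nu_T:\ktop(T)\to\kn(T\te\K)$. The map $\nu_T$ is an equivalence if $T$ is an admissible subcategory of $\perf(X)$ with $X$ smooth and projective.
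\end{theo}

The first theorem rests on two independent facts. On one side, algebraic K-theory with coefficients in $\B$ is invariant under continuous homotopies. This comes from an Eilenberg swindle which subdivides the interval indefinitely, and which fits into two extra lattice dimensions. On the other side, once homotopy invariance has been imposed, $\B_d$ cannot be distinguished from $\C$. The band condition is used here. It makes $\B_d$ a crossed product of a \emph{commutative} algebra by $\Z^d$, so that the question reduces to the local contractibility of complex varieties.

\subsection{Applications, relation to other work}

For a smooth projective variety $X$ and an algebra $I$, write $K_i(X\te I)=\pi_i\kn(\perf(X)\te I)$. The three theorems give the following description of the classical equivalence relations on cycles.

\begin{cor} \emph{(see cor.~\ref{algeq})} ---
The inclusions $\C\subset\B\subset\K$ induce on $K_0(X\te-)$ the usual maps
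$$K_0(X)\lmo K_0(X)/\text{algebraic equivalence}\lmo KU^0(X(\C)).$$
An algebraically trivial class already vanishes in $K_0(X\te\B_2)$.
\end{cor}

Thus Karoubi's density theorem has no counterpart for $\B\subset\K$ with coefficients in $X$. Rationally, the kernel on $K_0$ is the sum of the Griffiths groups, and the image is the subject of the Hodge conjecture. The semi-topological Quillen--Lichtenbaum conjecture of Friedlander--Walker \cite{fwh} predicts that the density theorem is restored in high degrees.

The idea that stabilization forces homotopy invariance is due to Higson \cite{hig}, building on work of Kasparov and Cuntz. Cortiñas--Thom \cite{ct} developed it for locally convex algebras and operator ideals. The closest work on this side is that of Abadie--Cortiñas \cite{ac}. They proved homotopy invariance of Weibel's $KH$ after stabilization by an algebra of sparse compact matrices, which contains $\B$, and exhibited topological K-groups of local $C^*$-algebras as direct summands. Proposition~\ref{swindle} is a band version of their homotopy invariance theorem. The comparison theorems of these works concern topological algebras and completed tensor products. Our coefficient $T$ is purely algebraic, and the answer retains algebro-geometric information such as algebraic equivalence.

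On the other side, the use of rings of continuous functions on simplices comes from Friedlander--Walker \cite{fw}. Their theory was compared with Blanc's by Antieau--Heller \cite{ah}. Aoki \cite{aoki} recovers semi-topological K-theory from algebraic K-theory by a different operation, solidification. Efimov \cite{efi} proved that every finitary localizing invariant of stable $\infty$-categories with values in spectra has the form $\kn(\mathcal{C}\te-)$ for some category $\mathcal{C}$. Our theorems give explicit representing objects for Blanc's invariants, and these are ordinary algebras.

We do not prove Blanc's lattice conjecture, which says that $\ktop(T)\te\C\to\mathrm{HP}(T)$ is an equivalence for $T$ smooth and proper. Our results describe its left-hand side but do not compute it. We refer to \cite{kono, khan} for known cases.

\paragraph*{Organization of the text.} Section 1 contains preliminaries on excision, band matrices and twisted Laurent polynomials. Section 2 proves the two facts described above. Section 3 deduces the main theorems and ends with a conjecture. Section 4 treats smooth projective varieties.

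\subsection{Notation, conventions}

\begin{itemize}
\item Algebras are associative $\C$-algebras, not necessarily unital, and $I^+=\C\oplus I$ is the unitalization. Modules are right modules. The symbol $\te$ is the algebraic tensor product over $\C$, and $\hte$ is the minimal tensor product of $C^*$-algebras.
\item We identify dg-categories up to Morita equivalence with small idempotent complete $\C$-linear stable $\infty$-categories. For a unital algebra $R$, $\Mod(R)$ is its derived $\infty$-category and $\perf(R)$ the subcategory of compact objects.
\item A \emph{finitary localizing invariant} is a functor from dg-categories to spectra which preserves filtered colimits and sends exact sequences to fibre sequences. Throughout, $E$ denotes such an invariant. The main example is $E=\kn(T\te-)$, where $\kn$ is non-connective K-theory.
\item $\aff$ is the category of affine $\C$-schemes of finite type.
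\item $\Delta^n$ is the topological simplex, $C_n=C(\Delta^n)$ is its algebra of continuous complex functions, and $\re{-}$ is the geometric realization of a simplicial spectrum.
\end{itemize}

\section{Preliminaries on excision and band matrices}

\subsection{Non-unital algebras}

For an algebra $I$ we put $E(I)=\fib\big(E(\perf(I^+))\to E(\perf(\C))\big)$. This functor commutes with filtered colimits. For $E=\kn(T\te-)$ it defines $\kn(T\te I)$. If $R$ is unital then $E(R)\simeq E(\perf(R))$, and a possibly non-unital homomorphism $f:R'\to R$ of unital algebras acts through the bimodule $f(1)R$. For an ideal $J\subset R$ we put $E(R,J)=\fib(E(R)\to E(R/J))$.

An algebra $J$ is \emph{H-unital} if $\mathrm{Tor}_i^{J^+}(\C,\C)=0$ for $i>0$. Unital algebras are H-unital, and so are filtered colimits of H-unital algebras. So are $C^*$-algebras, by Wodzicki \cite{wod}. We use the following form of the theorem of Suslin--Wodzicki.

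\begin{theo}\label{exc} \emph{(Tamme \cite{tamme}; see \cite[\S1]{lt} for the linear setting)} ---
If $J$ is an H-unital ideal of an algebra $R$, then $E(J)\to E(R,J)$ is an equivalence.
\end{theo}

\begin{rema}\label{matrices}
If $J$ and $M_r(J)$ are H-unital, the corner inclusion $J\to M_r(J)$ induces an equivalence on $E$. Indeed, apply the theorem to $M_r(J)\subset M_r(J^+)$ and use Morita invariance.
\end{rema}

\subsection{Band matrices with coefficients}

A \emph{coefficient algebra} is a $C^*$-algebra of the form $A=C_0(W,M_r(\C))$, with $W$ locally compact, Hausdorff and second countable. If $A$ is one, so is $C(\Delta^n,A)$.

\begin{df}
Let $\B_d(A)$ be the algebra of matrices $(b_{xy})_{x,y\in\Z^d}$ with entries in $A$ such that
\begin{itemize}
\item for some $\rho$, we have $b_{xy}=0$ whenever $|x-y|>\rho$;
\item for every $\varepsilon>0$, only finitely many entries have norm at least $\varepsilon$.
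\end{itemize}
We put $\B(A)=\bigcup_d\B_d(A)$. Thus $\B_0(A)=A$ and $\B(\C)=\B$.
\end{df}

These algebras are functorial for $*$-homomorphisms. They preserve short exact sequences, since a null sequence in a quotient $C^*$-algebra lifts to a null sequence.

\begin{lem}\label{hunital}
For $d\geq1$ the algebra $J=\B_d(A)$ is H-unital. Hence so is $\B(A)$.
\end{lem}

\begin{proof}
We may assume $W\neq\emptyset$. Regard a strictly positive function $h\in C_0(\Z^d\times W)$ as a diagonal matrix in $J$. Suppose $h(\lambda+b)=0$ with $\lambda\in\C$ and $b\in J$. Then $\lambda\delta_{xy}+b_{xy}(w)=0$ for all $x,y,w$. Letting $x=y$ tend to infinity gives $\lambda=0$, and then $b=0$. So $hJ^+$ is a free $J^+$-module.

Fix one such function $h_0$. Given $b^1,\dots,b^m\in J$, put
$$f(x,w)=\sum_{i,y}\|b^i_{xy}(w)\|,\qquad h=\sqrt f+h_0 .$$
By the band condition $f\in C_0(\Z^d\times W)$. The entries of $h^{-1}b^i$ in row $x$ are bounded by $\sqrt{f(x,\cdot)}$, so $b^i\in hJ$. It follows that $J=J^2$ and that $J$ is the filtered union of the free modules $hJ^+$. In particular $J$ is flat. The sequence $0\to J\to J^+\to\C\to0$ now gives $\mathrm{Tor}_1(\C,\C)=J/J^2=0$ and $\mathrm{Tor}_i(\C,\C)=0$ for $i\geq2$.
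\end{proof}

\subsection{Twisted Laurent polynomials}

Let $S$ be a unital algebra with an automorphism $\alpha$. Let $L=S\rtimes\Z=S[v^{\pm1}]$, where $vs=\alpha(s)v$, and let $S_+=S[v]$ and $S_-=S[v^{-1}]$. The next lemma is the classical computation with the twisted projective line (see \cite{gray} for K-theory of rings). We include the proof because we need it for all $E$.

\begin{lem}\label{p1}
There is a cartesian square of spectra, natural in $(S,\alpha)$,
$$\xymatrix{E(S)\oplus E(S)\ar[r]\ar[d] & E(S_+)\ar[d]\\ E(S_-)\ar[r] & E(L).}$$
\end{lem}

\begin{proof}
The algebra $L$ is the Ore localization of $S_\pm$ at the normal element $v^{\pm1}$. The kernel of $\Mod(S_\pm)\to\Mod(L)$ is generated by the compact object $S_\pm/v^{\pm1}S_\pm$. Consider
$$\mathcal{P}=\Mod(S_+)\times_{\Mod(L)}\Mod(S_-).$$
We write its objects $M=(M_+,M_-)$, and $M_L$ for the common localization. For $n=0,1$, the submodules $S_+$ and $v^nS_-$ of $L$ define an object $\ocal_n$ with a left action of $S$. We have
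$$\Hom(\ocal_n,M)=\fib(M_+\oplus M_-\to M_L),\qquad (m_+,m_-)\mapsto m_+-m_-v^{-n}.$$
Hence $\ocal_n$ is compact, $\Hom(\ocal_n,\ocal_n)\simeq S$ and $\Hom(\ocal_1,\ocal_0)=0$.

Left multiplication by $v$ and by $1$ gives two maps $\ocal_0\to\ocal_1$. Their cones are isomorphic to $(S_+/vS_+,0)$ and $(0,S_-/v^{-1}S_-)$. If $M$ is right orthogonal to $\ocal_0$ and $\ocal_1$, it is right orthogonal to these cones. Then $M_\pm\simeq M_L$, so $M_L\simeq\Hom(\ocal_0,M)=0$ and $M=0$. Thus $\ocal_0$ and $\ocal_1$ generate $\mathcal{P}$. The category $\mathcal{P}^c$ of compact objects therefore has a semi-orthogonal decomposition into two copies of $\perf(S)$, and $E(\mathcal{P}^c)\simeq E(S)\oplus E(S)$.

The projection $\mathcal{P}\to\Mod(S_+)$ has the fully faithful, colimit-preserving right adjoint $N\mapsto(N,N\te_{S_+}L)$. Its kernel is equivalent to the kernel of $\Mod(S_-)\to\Mod(L)$, and is generated by the second cone above. By the localization theorem of Neeman--Thomason \cite{nee} we obtain a morphism of exact sequences
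$$\xymatrix{\mathcal{N}\ar[r]\ar@{=}[d] & \mathcal{P}^c\ar[r]\ar[d] & \perf(S_+)\ar[d]\\ \mathcal{N}\ar[r] & \perf(S_-)\ar[r] & \perf(L).}$$
So $E$ sends the right square to a cartesian square. This square and the two functors $\perf(S)\to\mathcal{P}^c$ are given by diagrams of algebras and bimodules which are functorial in $(S,\alpha)$.
\end{proof}

\section{Topological realization and band matrices}

\subsection{Realization through continuous functions}

For a functor $V$ from $\aff$ to spaces, consider the $\infty$-categorical coend
$$V\odot E=\int^{Y\in\aff}V(Y)_+\wedge E(\ocal(Y)).$$
It preserves colimits in $V$. Blanc's topological realization is the colimit-preserving functor on presheaves of spectra which sends $\Sigma^\infty Y_+$ to $\Sigma^\infty Y(\C)_+$. The realization of the presheaf $Y\mapsto E(\ocal(Y))$ is therefore
$$E^{\mathrm{st}}:=\big(Y\mapsto\Sing\,Y(\C)\big)\odot E.$$
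For $E=\kn(T\te-)$ this is, by definition, $\kst(T)$.

\begin{lem}\label{coend}
For a simplicial commutative unital algebra $S_\bul$ there is a natural equivalence $\re{E(S_\bul)}\simeq(Y\mapsto Y(S_\bul))\odot E$. In particular, for a compact Hausdorff space $Z$,
$$\re{E(C(Z\times\Delta^\bul))}\simeq\big(Y\mapsto\Sing\,\Map(Z,Y(\C))\big)\odot E,\qquad\text{and}\qquad\re{E(C_\bul)}\simeq E^{\mathrm{st}}.$$
\end{lem}

\begin{proof}
Since $E$ commutes with filtered colimits, its restriction to commutative unital algebras is left Kan extended from algebras of finite type. This says that $E(S)\simeq(Y\mapsto Y(S))\odot E$. Now take geometric realizations. For the second assertion, a point of $Y$ with values in $C(Z\times\Delta^n)$ is the same as a continuous map $Z\times\Delta^n\to Y(\C)$.
\end{proof}

\subsection{The realization does not distinguish $\B_d$ from $\C$}

\begin{prop}\label{invisible}
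For every $d\geq1$, the corner inclusions $C_n\to\B_d(C_n)$ induce an equivalence
$$\re{E(C_\bul)}\lmo\re{E(\B_d(C_\bul))}.$$
\end{prop}

The proof uses two lemmas. Let $Z=\Z^d\cup\{\infty\}$ be the one-point compactification and put $S_n=C(Z\times\Delta^n)$. Let $S^f_n\subset S_n$ be the subalgebra of functions $g$ with $g(z,\cdot)=g(\infty,\cdot)$ for all but finitely many $z$.

\begin{lem}\label{anr}
The map $\re{E(S^f_\bul)}\to\re{E(S_\bul)}$ is an equivalence.
\end{lem}

\begin{proof}
By lemma~\ref{coend} it suffices to show that $Y(S^f_\bul)\subset Y(S_\bul)$ is a weak equivalence for each $Y\in\aff$. The target is $\Sing\,\Map(Z,Y(\C))$. The source is the filtered union of the complexes $\Sing(Y(\C)^{F\cup\{\infty\}})$ over finite sets $F\subset\Z^d$. Both are Kan complexes. So we must deform any simplex $g:Z\times\Delta^n\to Y(\C)$ with boundary in $Y(S^f_\bul)$ into $Y(S^f_\bul)$, relative to its boundary.

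The algebraic set $Y(\C)\subset\C^N$ is triangulable, so it admits a retraction $r:U\to Y(\C)$ from an open neighbourhood. The maps $g(z,\cdot)$ converge uniformly to $g(\infty,\cdot)$. Hence there is a finite set $F\subset\Z^d$ such that, for $z\notin F$, these two maps agree on $\partial\Delta^n$ and each segment from $g(z,\xi)$ to $g(\infty,\xi)$ lies in $U$. Leave $g$ unchanged on $F$, and for $z\notin F$ put
$$g_s(z,\xi)=r\big((1-s)\,g(z,\xi)+s\,g(\infty,\xi)\big).$$
This is the required homotopy.
\end{proof}

\begin{lem}\label{crossed}
Let $R_\bul\to R'_\bul$ be a morphism of simplicial unital $C_\bul$-algebras, equivariant for $C_\bul$-linear actions of $\Z$. If it induces an equivalence on $\re{E(-)}$, then so does $R_\bul\rtimes\Z\to R'_\bul\rtimes\Z$.
\end{lem}

\begin{proof}
For a monotone map $\theta:[n]\to[1]$, let $\lambda_\theta\in C_n$ be the affine function with value $\theta(i)$ at the $i$-th vertex. It is central in $R_n\rtimes\Z$. So $v\mapsto\lambda_\theta v$ defines an algebra endomorphism of $R_n[v]$ fixing $R_n$. These endomorphisms form a simplicial homotopy between the identity of $R_\bul[v]$ and its projection onto $R_\bul$. A functor applied degreewise preserves simplicial homotopies, so $\re{E(R_\bul)}\simeq\re{E(R_\bul[v])}$. The same holds for $v^{-1}$, and for $R'_\bul$.

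Realize the squares of lemma~\ref{p1} for $R_\bul$ and $R'_\bul$. They remain cartesian, hence cocartesian. The map between them is an equivalence at three corners, and therefore at the fourth.
\end{proof}

\begin{proof}[Proof of proposition~\ref{invisible}]
The group $\Z^d$ acts on $S^f_\bul\subset S_\bul$ by translation. By lemma~\ref{anr} and $d$ applications of lemma~\ref{crossed}, the inclusion $S^f_\bul\rtimes\Z^d\subset S_\bul\rtimes\Z^d$ induces an equivalence on $\re{E(-)}$.

Evaluation at $\infty$ maps both algebras onto $C_\bul[\Z^d]$. The kernel for $S_\bul$ is $C_0(\Z^d\times\Delta^\bul)\rtimes\Z^d$. This is $\B_d(C_\bul)$, as one sees by writing a band matrix as the sum of its diagonals. The kernel for $S^f_\bul$ is the subalgebra $M_\infty(C_\bul)$ of matrices with finitely many nonzero entries. Both kernels are H-unital in each degree. By theorem~\ref{exc}, the map $\re{E(M_\infty(C_\bul))}\to\re{E(\B_d(C_\bul))}$ is an equivalence. Finally $E(C_n)\simeq E(M_\infty(C_n))$, by Morita invariance and compatibility with filtered colimits.
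\end{proof}

\subsection{Homotopy invariance}

\begin{prop}\label{swindle}
Let $A$ be a coefficient algebra, let $d\geq0$, and let $\iota:\B_d(A)\to\B_{d+2}(A)$ be the inclusion. The two homomorphisms
$$\iota\circ\ev_0,\ \iota\circ\ev_1:\ \B_d(C([0,1],A))\lmo\B_{d+2}(A)$$
induce homotopic maps on $E$.
\end{prop}

\begin{proof}
Put $I=\B_d(C([0,1],A))$ and $J=\B_{d+2}(A)$. Let $R$ be the unital algebra of band matrices indexed by $\Z^d\times\Z^2$ with uniformly bounded entries in $A^+$. Then $J$ is an ideal of $R$, and $E(J)\simeq E(R,J)$ by lemma~\ref{hunital} and theorem~\ref{exc}.

\emph{First step: difference classes.} For $\Omega\subset\Z^2$, let $P_\Omega\in R$ be the diagonal projection onto $\Z^d\times\Omega$. Put $R_\Omega=P_\Omega RP_\Omega$ and $J_\Omega=P_\Omega JP_\Omega$. A function $\tau:\Omega\to[0,1]$ defines a homomorphism
$$\varphi_\tau:I\lmo R_\Omega,\qquad b\longmapsto\bigoplus_{\omega\in\Omega}b(\tau(\omega)).$$
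Say that $\tau$ and $\sigma$ are \emph{close} if $\tau-\sigma$ tends to $0$ at infinity on $\Omega$. In that case $\varphi_\tau\equiv\varphi_\sigma$ modulo $J_\Omega$. Indeed, given $\varepsilon>0$, only finitely many entries of $b$ have norm at least $\varepsilon/2$, and each of them is uniformly continuous on $[0,1]$.

So $E(\varphi_\tau)$ and $E(\varphi_\sigma)$ are two lifts to $E(R_\Omega)$ of the same map $E(I)\to E(R_\Omega/J_\Omega)$. Homotopy classes of lifts form a torsor under $[E(I),E(R_\Omega,J_\Omega)]$. We denote by
$$[\tau,\sigma]_\Omega\in[E(I),E(R,J)]$$
the image of their difference. These classes satisfy the following rules.

\begin{description}
\item[a.] $[\tau,\sigma]_\Omega=[\tau,\mu]_\Omega+[\mu,\sigma]_\Omega$ for three close functions. This holds in any torsor.

\item[b.] $[\tau,\sigma]_{\Omega}=[\tau,\sigma]_{\Omega_1}+[\tau,\sigma]_{\Omega_2}$ if $\Omega=\Omega_1\sqcup\Omega_2$. Indeed $\varphi_\tau$ and $\varphi_\sigma$ factor through $R_{\Omega_1}\times R_{\Omega_2}$, and $E$ turns this product into a direct sum.

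\item[c.] $[\tau,\sigma]_\Omega$ is unchanged when $\Omega$, $\tau$ and $\sigma$ are translated by a vector $a\in\Z^2$. Indeed, translation by $a$ is an invertible element $U$ of $R$, and conjugation by $U$ carries $\varphi_\tau$ and $\varphi_\sigma$ to their translates. The inclusion $R_\Omega\to R$ and its conjugate by $U$ correspond to the bimodules $P_\Omega R$ and $P_{\Omega+a}R$. Left multiplication by $U$ is an isomorphism between them, compatible with reduction modulo $J$. So the two induced maps $E(R_\Omega,J_\Omega)\to E(R,J)$ are homotopic.

\item[d.] $[1,0]_{\{(0,0)\}}=E(\iota\circ\ev_1)-E(\iota\circ\ev_0)$, since in this case both homomorphisms take values in $J$.
\end{description}

\emph{Second step: the swindle.} Define partitions $0=t_{n,0}<\cdots<t_{n,n+1}=1$ for $n\geq0$ as follows. The partition at stage $n+1$ is obtained by bisecting a longest interval $[t_{n,j_n},t_{n,j_n+1}]$ of the partition at stage $n$. The mesh tends to $0$. Put
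$$\Omega=\{(n,j):0\leq j\leq n\},\qquad\sigma(n,j)=t_{n,j},\qquad\tau(n,j)=t_{n,j+1},\qquad\mu=(\sigma+\tau)/2.$$
These three functions are close. Let $\Omega_-$, $\Omega_0$, $\Omega_+$ be the subsets where $j<j_n$, $j=j_n$, $j>j_n$. By rules a and b,
$$[\tau,\sigma]_\Omega=[\tau,\sigma]_{\Omega_-}+[\mu,\sigma]_{\Omega_0}+[\tau,\mu]_{\Omega_0}+[\tau,\sigma]_{\Omega_+}.$$
Translate the first two terms by $(1,0)$ and the last two by $(1,1)$. The four translated sets partition $\Omega\setminus\{(0,0)\}$. On each of them the translated pair of functions is the restriction of $(\tau,\sigma)$, by construction of the partitions. Rules c and b give
$$[\tau,\sigma]_\Omega=[\tau,\sigma]_{\Omega\setminus\{(0,0)\}}.$$
By rule b again, $[1,0]_{\{(0,0)\}}=0$. We conclude by rule d.
\end{proof}

\begin{cor}\label{hinv}
Homotopic $*$-homomorphisms of coefficient algebras induce the same map on $\pi_*E(\B(-))$. Consequently, for every coefficient algebra $A$, the map
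$$E(\B(A))\lmo\re{E(\B(C(\Delta^\bul,A)))}$$
is an equivalence.
\end{cor}

\begin{proof}
The first assertion follows from the proposition, since $\pi_*E(\B(A))=\colim_d\pi_*E(\B_d(A))$. Each map $A\to C(\Delta^n,A)$ is a homotopy equivalence. So the map from the constant simplicial spectrum $E(\B(A))$ is an equivalence in every degree.
\end{proof}

\section{K-theory of stabilized noncommutative spaces}

\subsection{Semi-topological K-theory}

\begin{theo}\label{main}
For every finitary localizing invariant $E$ there is an equivalence $E^{\mathrm{st}}\simeq E(\B)$. It is natural in $E$ and compatible with the canonical maps from $E(\C)$.
\end{theo}

\begin{proof}
Consider the commutative square
$$\xymatrix{E(\C)\ar[r]\ar[d] & E(\B)\ar[d]\\ \re{E(C_\bul)}\ar[r] & \re{E(\B(C_\bul))}.}$$
The left map is $E(\C)\to E^{\mathrm{st}}$ by lemma~\ref{coend}. The right map is an equivalence by corollary~\ref{hinv}. The bottom map is the colimit over $d$ of the equivalences of proposition~\ref{invisible}.
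\end{proof}

Taking $E=\kn(T\te-)$, we obtain the first theorem of the introduction.

\begin{cor}\label{mainst}
For every dg-category $T$ there is a natural equivalence $\kst(T)\simeq\kn(T\te\B)$, compatible with the maps from $\kn(T)$.
\end{cor}

\begin{rema}
No single $\B_d$, $d\geq1$, can replace $\B$ in theorem~\ref{main}. Take for $E$ Hochschild homology over $\C$. Then $E^{\mathrm{st}}=0$, because it is a ring spectrum in which $1$ is homotopic to $0$. But $\pi_0E(\B_d)=\B_d/[\B_d,\B_d]$ is nonzero. Indeed, for a commutator of band matrices, the sum of the diagonal entries over a cube of side $N$ is $O(N^{d-1})$. This bound fails for the diagonal matrix with entries $(1+|x|)^{-1/2}$.
\end{rema}

\subsection{Products}\label{products}

By \cite{these, blanc}, $\bu:=\kst(\C)$ is the connective topological K-theory spectrum, with $\pi_*\bu=\Z[\beta]$ and $\beta$ in degree $2$. The spectrum $\kst(T)$ is a $\bu$-module, and by definition
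$$\ktop(T)=\kst(T)\wedge_{\bu}\BU,\qquad\BU=\bu[\beta^{-1}].$$

These structures can be read on the model $\kst(T)\simeq\re{\kn(T\te C_\bul)}$. Indeed, extend a presheaf of spectra $F$ on $\aff$ to all commutative algebras by filtered colimits. The functor $F\mapsto\re{F(C_\bul)}$ is symmetric monoidal, since it is built from sifted colimits. It preserves colimits, so it is the monoidal functor determined by the product-preserving functor $Y\mapsto\Sing\,Y(\C)$. This is Blanc's realization with its monoidal structure.

\begin{nota}
Let $I_\bul$ be a simplicial $C_\bul$-algebra which is H-unital in each degree. We put
$$\kn\langle T,I_\bul\rangle=\re{\kn(T\te I_\bul)}.$$
By theorem~\ref{exc}, $\kn(T\te I_n)$ is the fibre of $\kn(T\te(C_n\oplus I_n))\to\kn(T\te C_n)$. K-theory is lax symmetric monoidal \cite{bgt}. So the tensor product over $C_n$ makes $\kn\langle T,I_\bul\rangle$ a $\bu$-module, and gives associative and unital products
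\begin{equation}\label{prod}
\kst(T)\wedge_{\bu}\kn\langle T',I_\bul\rangle\lmo\kn\langle T\te T',I_\bul\rangle,
\end{equation}
natural in $T$, $T'$ and $I_\bul$.
\end{nota}

\subsection{Topological K-theory}

Identify $\R$ with $U(1)\setminus\{1\}$ and $\R^3$ with $SU(2)\setminus\{1\}$. Functional calculus defines a $*$-homomorphism
$$\phi:C_0(\R)\lmo C_0(\R^3,M_2(\C)),\qquad f\longmapsto(g\mapsto f(g)).$$
It sends the class of the identity of $U(1)$ to the class of the identity of $SU(2)$. These generate $K^1(S^1)$ and $K^1(S^3)$, so $\phi$ is an isomorphism on operator K-theory.

\begin{df}\label{defper}
For $m\geq1$ put $A_m=C_0(\R^{2m},M_{2^{m-1}}(\C))$. Let $\phi_m:A_m\to A_{m+1}$ be obtained by applying $\phi$ in the last coordinate. We define
$$\Bper=\colim_m\B(A_m),$$
the colimit being taken in algebras, without completion.
\end{df}

The system $(A_m)$ is a variant of the construction of Higson--Kasparov--Trout \cite{hkt} for an infinite-dimensional Euclidean space.

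\begin{theo}\label{maintop}
For every dg-category $T$ there is a natural equivalence $\ktop(T)\simeq\kn(T\te\Bper)$.
\end{theo}

\begin{proof}
For a coefficient algebra $A$, put $F_T(A)=\kn\langle T,\B(C(\Delta^\bul,A))\rangle$. By corollary~\ref{hinv}, $F_T(A)\simeq\kn(T\te\B(A))$, and $F_T$ vanishes on contractible algebras. By theorem~\ref{exc} and remark~\ref{matrices}, $F_T$ sends short exact sequences to fibre sequences and inverts the corner inclusions $A\to M_r(A)$. The sequence
$$0\lmo C_0((0,1)\times\R^{k})\lmo C_0((0,1]\times\R^k)\lmo C_0(\R^k)\lmo0$$
has contractible middle term. By induction on $k$ we get equivalences of $\bu$-modules
$$F_\C(A_m)\simeq\Sigma^{-2m}\bu.$$
The product $\kst(T)\wedge_\bu F_\C(A)\to F_T(A)$ of (\ref{prod}) is an equivalence for $A=\C$, by proposition~\ref{invisible}. By the same induction it is an equivalence for every $A_m$. Hence
$$\kn(T\te\Bper)\simeq\kst(T)\wedge_\bu\colim_mF_\C(A_m).$$

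It remains to identify the colimit. By Bott periodicity $K_0(A_m)\simeq\Z$, and $K_0(\phi_m)$ is an isomorphism. The composite
$$K_0(A_m)\lmo K_0(\B(A_m))\lmo K_0(A_m\hte\K)$$
is an isomorphism, and the middle group is $\pi_{2m}\bu\simeq\Z$. So the first map is an isomorphism. It follows that $F_\C(\phi_m)$ is bijective on $\pi_0$. As a map of $\bu$-modules $\Sigma^{-2m}\bu\to\Sigma^{-2m-2}\bu$, it is multiplication by $c\beta$ for some integer $c$. Bijectivity on $\pi_0$ forces $c=\pm1$. The colimit is therefore $\BU$.
\end{proof}

\subsection{Passing to all compact operators}

We use two theorems of Higson \cite{higkk, hig}. Suppose a functor from $C^*$-algebras to abelian groups is split exact and inverts the corner inclusions $D\to D\hte\K$. Then it is homotopy invariant, and on separable algebras it factors through Kasparov's category $KK$.

They apply to $D\mapsto\pi_*\kn(T\te(D\hte\K))$. This functor is split exact by theorem~\ref{exc}. It inverts corner inclusions by remark~\ref{matrices}, because $D\hte\K\to D\hte\K\hte\K$ is isomorphic to the corner inclusion into $M_2(D\hte\K)$. In particular
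$$G(T):=\kn\langle T,C(\Delta^\bul,\K)\rangle\simeq\kn(T\te\K).$$
The inclusions $C_\bul\subset\B(C_\bul)\subset C(\Delta^\bul,\K)$ give a map of $\bu$-modules $\kst(T)\to G(T)$. Under corollary~\ref{mainst} it is the map induced by $\B\subset\K$.

\begin{lem}\label{bott}
The element $\beta$ acts invertibly on $G(T)$.
\end{lem}

\begin{proof}
For a compact polyhedron $Z$ put
$$\bu(Z)=\re{\kn(C(Z\times\Delta^\bul))},\qquad M(Z)=\re{\kn(T\te C(Z\times\Delta^\bul,\K))}.$$
As in \S\ref{products}, $M(Z)$ is a $\bu(Z)$-module, naturally in $Z$. Both functors invert homotopy equivalences, by lemma~\ref{coend} and by Higson's theorem. Take $Z=S^2=\partial\Delta^3$. Restricting to the faces and taking the limit over the poset of faces gives a ring map $\bu(S^2)\to\bu^{S^2}$ and a compatible module map $M(S^2)\to G(T)^{S^2}$. The second is an equivalence, by excision and induction on the faces.

Let $p\in M_2(C(S^2))$ be the Bott projection. Pull back to $S^2$ and multiply by the class $[p]-1\in\pi_0\bu(S^2)$. The resulting map $\pi_*G(T)\to\pi_*M(S^2)$ is the difference of the maps induced by the homomorphisms $\C\to M_2(C(S^2))$ sending $1$ to $p$ and to a constant projection of rank one. This difference is the Bott class in $KK(\C,C_0(\R^2))$, which is invertible. So our map is an isomorphism onto the reduced part $\pi_{*+2}G(T)$.

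On the other hand, this map is multiplication by the image of $[p]-1$ in the reduced part $\pi_2\bu$ of $\pi_0(\bu^{S^2})$. Thus an integer multiple of $\beta$ acts invertibly, and so does $\beta$.
\end{proof}

If $T$ is smooth and proper, the diagonal bimodule defines a class $[\Delta_T]\in\ktop_0(T\te T^{op})$. We say that $T$ has a \emph{decomposable diagonal} if this class lifts to $\pi_0(\ktop(T)\wedge_\BU\ktop(T^{op}))$.

\begin{theo}\label{maink}
For every dg-category $T$, the map $\kst(T)\simeq\kn(T\te\B)\to\kn(T\te\K)$ extends to a natural map
$$\nu_T:\ktop(T)\lmo\kn(T\te\K).$$
It is an equivalence if $T$ is smooth and proper with decomposable diagonal.
\end{theo}

\begin{proof}
The extension exists by lemma~\ref{bott}. It is $\BU$-linear and compatible with the products (\ref{prod}). The map $\nu_\C$ sends $1$ to the class of a projection of rank one, which generates $K_0(\K)\simeq\Z$. Moreover $K_1(\K)=0$ by \cite{sw}. By periodicity $\nu_\C$ is an equivalence.

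Now let $\delta$ be a lift of $[\Delta_T]$, and let $\ev:T^{op}\te T\to\perf(\C)$ be the evaluation functor. For $N=\ktop$ or $N=G$, consider the following composite, with smash products over $\BU$:
$$N(T)\stackrel{\delta\wedge-}{\lmo}\ktop(T)\wedge\ktop(T^{op})\wedge N(T)\lmo\ktop(T)\wedge N(\C)\lmo N(T).$$
The second map is the product of the last two factors followed by $N(\ev)$. The third is the product. By associativity and naturality, the composite is induced by the functor $(\mathrm{id}\te\ev)\circ(\Delta_T\te\mathrm{id})$, which is the identity of $T$.

These maps commute with $\nu$. So on homotopy groups $\nu_T$ is a retract of $\mathrm{id}_{\ktop(T)}\wedge\nu_\C$, and it is an isomorphism.
\end{proof}

\subsection{A conjecture}

\begin{conj}
The map $\nu_T$ is an equivalence for every smooth and proper dg-category $T$.
\end{conj}

Our method does not prove this. Homotopy invariance holds for $\K$, but proposition~\ref{invisible} uses the description of $\B_d$ as a crossed product of a commutative algebra, and we have no substitute for it.

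\section{The example of a smooth projective variety}

Let $X$ be a smooth projective complex variety. We use two known facts \cite{fw, fwh, blanc, ah}.
\begin{itemize}
\item There is an equivalence $\ktop(\perf(X))\simeq\BU^{X(\C)}$, compatible with products and with the usual map from algebraic K-theory.
\item The group $\kst_0(\perf(X))$ is the quotient of $K_0(X)$ by the algebraically trivial classes. These are generated by the differences $\gamma_{c_1}-\gamma_{c_0}$, where $\gamma\in K_0(X\times Y)$, $Y$ is a smooth connected affine curve, and $c_0,c_1\in Y(\C)$.
\end{itemize}

\begin{prop}\label{var}
If $T$ is an admissible subcategory of $\perf(X)$, then $\nu_T$ is an equivalence. In particular, for all $i\in\Z$,
$$K_i(X\te\B)\simeq\kst_i(\perf(X)),\qquad K_i(X\te\K)\simeq KU^{-i}(X(\C)).$$
\end{prop}

\begin{proof}
We have $\perf(X)\te\perf(X)^{op}\simeq\perf(X\times X)$. The space $X(\C)$ is a finite complex, so
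$$\BU^{X(\C)}\wedge_\BU\BU^{X(\C)}\simeq\BU^{X(\C)\times X(\C)}.$$
Hence $\perf(X)$ has a decomposable diagonal, and theorem~\ref{maink} applies. An admissible subcategory $T$ is a retract of $\perf(X)$, so $\nu_T$ is a retract of $\nu_{\perf(X)}$.
\end{proof}

\begin{cor}\label{algeq}
The map $K_0(X)\to K_0(X\te\B)$ is surjective. For $a\in K_0(X)$ the following conditions are equivalent.
\begin{enumerate}
\item The class $a$ is algebraically trivial.
\item The class $a$ vanishes in $K_0(X\te\B_2)$.
\item The class $a$ vanishes in $K_0(X\te\B)$.
\end{enumerate}
After tensoring with $\Q$, the map $K_0(X\te\B)\to K_0(X\te\K)$ is the cycle class map from cycles modulo algebraic equivalence to $H^{\mathrm{even}}(X(\C),\Q)$.
\end{cor}

\begin{proof}
Surjectivity and the implication $3\Rightarrow1$ follow from corollary~\ref{mainst} and the description of $\kst_0$. The implication $2\Rightarrow3$ is clear.

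For $1\Rightarrow2$, take $\gamma$, $Y$, $c_0$, $c_1$ as above. A path from $c_0$ to $c_1$ in $Y(\C)$ gives a homomorphism $\ocal(Y)\to C([0,1])$. The image of $\gamma$ in $K_0(X\te C([0,1]))$ restricts to $\gamma_{c_0}$ and $\gamma_{c_1}$ at the two endpoints. These classes agree in $K_0(X\te\B_2)$, by proposition~\ref{swindle} with $d=0$ and $A=\C$.

The last assertion follows from proposition~\ref{var} by applying the Chern character.
\end{proof}

In particular, for a very general quintic threefold $X$, the kernel of $K_0(X\te\B)\to K_0(X\te\K)$ has infinite rank, by the theorem of Clemens \cite{cle}.

\end{document}
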